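\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Self-duality of ASIP$(q,k)$ on the infinite lattice:\\
the maximal state space and a transition at $k=1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carinci, Giardin\`a, Redig and Sasamoto proved that the Asymmetric Inclusion Process ASIP$(q,k)$ is self-dual on a finite closed chain. We determine when this remains true on $\Z$. Call a solution of the martingale problem regular if it has $o(n^2)$ particles in $[0,n]$, locally uniformly in time. For all $q\in(0,1)$ and $k>0$ we prove the following.
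(a) From any initial configuration, a regular solution is unique in law and self-dual for as long as it exists.
(b) It exists for all times if and only if $q^{-2(\eta_0+\dots+\eta_{n-1})/n}=o(n)$; otherwise the finite-volume currents explode in finite time.
(c) For $k>1/2$ every solution is regular. For $k\le1/2$ there is a solution which creates particles from the empty configuration and violates the duality.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations}

Self-duality expresses correlations of a large system through the motion of a few particles. It is most useful on the infinite lattice, where a bulk-driven system can carry a current forever. The ASIP$(q,k)$ was obtained in \cite{CGRS} from the quantum algebra $\mathcal U_q(\mathfrak{su}(1,1))$, and the basic result of that paper (Theorem 5.1 there) is its self-duality on a finite closed chain. The $q$-orthogonal dualities of \cite{CFG} and the dynamic dualities of \cite{Wa} also concern finite chains.

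The existence of the process on $\Z$ was left open in \cite[Section 2.2]{CGRS}. Its rates grow exponentially in the occupation numbers and it is not monotone. In place of a process, \cite[Section 6.1]{CGRS} uses limits of expectations of duality functions. Configurations for which these limits are finite are called \emph{good}, and two sufficient conditions are given there: boundedness, and an exponential moment bound.

This leaves three questions. From exactly which configurations can the process be started? Do the rates determine it? Is every process with these rates self-dual? We answer them for all values of the parameters.

\subsection{Infinite systems with unbounded rates}

For the symmetric inclusion and Brownian energy processes, duality can be used to pass to infinite volume; see \cite[Chapter 6]{GR} and the discussion in \cite{Ga}. The diffusion limit of ASIP$(q,k)$ is considered on $\Z$ in \cite{RW}, for configurations of finite total energy. A different asymmetric inclusion process, with quadratic rates, is constructed in its stationary state in \cite{Ga}.

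The closest results for exponential rates concern attractive systems. Bal\'azs, Rassoul-Agha, Sepp\"al\"ainen and Sethuraman \cite{BRSS} construct totally asymmetric zero range processes with exponentially bounded rates, among them the $k\to\infty$ limit of ASIP$(q,k)$. Andjel, Armend\'ariz and Jara \cite{AAJ} treat nearest-neighbor zero range processes with rapidly growing rates, started from configurations with bounded Ces\`aro means. Both works rest on monotonicity and give sufficient conditions on the initial state.

\subsection{Informal description of main results}

Everything is governed by the radius of convergence $R(\eta)$ of the power series
\[
\sum_{n\ge0}\frac{r^n}{n!}\,q^{-2(\eta_0+\dots+\eta_{n-1})}.
\]
\begin{itemize}
\item[(a)] \emph{Self-duality on $\Z$.} Among solutions with $o(n^2)$ particles in $[0,n]$ there is at most one law. It satisfies the duality relation on its whole interval of existence, for any number of dual particles. No moment assumption is made.
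\item[(b)] \emph{The maximal state space.} The lifetime of this solution lies between two constant multiples of $R(\eta)$. In particular it is infinite exactly when $R(\eta)=\infty$, and these are exactly the good configurations. The density may grow logarithmically to the right and arbitrarily fast to the left.
\item[(c)] \emph{A transition at $k=1/2$.} For $k>1/2$ the bound $o(n^2)$ is automatic, so (a) and (b) hold with no side condition. For $k\le1/2$ some side condition is necessary, because particles can enter from $+\infty$.
\end{itemize}

We work with the exponential of the height function, as G\"artner \cite{Gar} did for the exclusion process. Norms with a shrinking radius are the device of Ovsyannikov \cite{Ov}, and proving uniqueness through a dual process is classical \cite[Section 4.4]{EK}. The first half of (c) is an analogue of Widder's theorem on positive temperatures \cite{Wi}. Non-uniqueness caused by influence from infinity is known for spin systems \cite{GG}. The main new ingredient is a Harnack inequality, by which a large mass far to the right forces a large current near the origin with high probability.

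\subsection{Organization of the paper}

Section \ref{s:model} defines the process and recalls the finite-volume duality. The theorems are stated in Section \ref{s:results}. Section \ref{s:short} constructs the process for short times, and Section \ref{s:harnack} proves the Harnack inequality. Section \ref{s:exotic} builds the solutions with particles coming from infinity. The proofs of self-duality and of the lifetime bounds are completed in Section \ref{s:final}.

\section{The ASIP$(q,k)$ on the infinite lattice}\label{s:model}

\subsection{Basic notation}

Fix $q\in(0,1)$ and $k>0$, and let $\N=\{0,1,\dots\}$. We write $[x]_q=(q^x-q^{-x})/(q-q^{-1})$ and $(a;Q)_m=\prod_{j=0}^{m-1}(1-aQ^j)$. We use the constants
\begin{gather*}
Q=q^2,\qquad \theta=2k,\qquad \beta=\frac q{(1-Q)^2},\qquad \alpha=Q^{1-\theta}\beta,\\
p=\alpha(Q^{-1}-1)-\beta(1-Q)=q^{-2k}[2k]_q,\qquad \kappa=2(\alpha+\beta)/Q\ge p .
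\end{gather*}
In a configuration $\eta\in\N^\Z$, a particle jumps from $i$ to $i-1$ at rate $u_i$ and from $i-1$ to $i$ at rate $d_i$, where
\begin{equation}\label{rates}
\begin{aligned}
u_i&=q^{\eta_{i-1}-\eta_i-(2k-1)}[2k+\eta_{i-1}]_q[\eta_i]_q=\alpha(1-Q^{\theta+\eta_{i-1}})(Q^{-\eta_i}-1),\\
d_i&=q^{\eta_{i-1}-\eta_i+(2k-1)}[\eta_{i-1}]_q[2k+\eta_i]_q=\beta(1-Q^{\eta_{i-1}})(Q^{-\eta_i}-Q^\theta).
\end{aligned}
\end{equation}

Let $\cZ$ be the set of non-decreasing sequences $Z=(Z_i)_{i\in\Z}$ with values in the discrete set $Q^\Z$, with the product topology. An element of $\cZ$ determines a configuration through
\[
Z_{i+1}/Z_i=Q^{-\eta_i},
\]
and $Z^\eta$ denotes the element associated with $\eta$ for which $Z_0=1$. A jump from $i$ to $i-1$ replaces $Z_i$ by $Z_i/Q$ (an \emph{up} jump), and the reverse jump replaces $Z_i$ by $QZ_i$ (a \emph{down} jump). Hence $Z_i(t)=Z_i(0)Q^{J_i(t)}$, where $J_i(t)$ is the integrated current from $i-1$ to $i$.

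Let $\cL_i$ be the generator of these two jumps. From \eqref{rates} one finds
\begin{equation}\label{basic}
u_i\le\alpha\frac{Z_{i+1}}{Z_i},\qquad d_i\le\beta\frac{Z_{i+1}}{Z_i},\qquad
\cL_iZ_i=p(Z_{i+1}-Z_i)-pQ^\theta(Z_i-Z_{i-1})\le pZ_{i+1}.
\end{equation}
Finally we put
\[
\|Z\|_r=\sum_{y\ge0}\frac{r^y}{y!}Z_y,\qquad R(\eta)=\sup\{r\ge0:\|Z^\eta\|_r<\infty\}.
\]
By Stirling's formula,
\begin{equation}\label{radius}
\frac1{R(\eta)}=e\,\limsup_{n\to\infty}\frac1n\,q^{-2(\eta_0+\dots+\eta_{n-1})/n}.
\end{equation}
Shifting $\eta$ amounts to differentiating the power series, so $R$ is translation invariant.

\subsection{Definition of the process}

Below, $B=(\ell,n)$ is an interval of integers with $-\infty\le\ell<n\le\infty$.

\begin{definition}[Solutions]
A \emph{$B$-solution} on a time interval starting at $0$ is a c\`adl\`ag $\cZ$-valued process such that
\[
f(Z(t))-\int_0^t\sum_{i\in B}\cL_if(Z(t'))\,dt'
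\]
is a local martingale for every $f$ depending on finitely many coordinates. For $B=\Z$ we simply say \emph{solution}. Initial states are deterministic, and ``from $\eta$'' means $Z(0)=Z^\eta$. A solution is \emph{regular} if, for every $T'$ in its time interval,
\[
\sup_{t\le T'}\big(\eta_0(t)+\dots+\eta_n(t)\big)=o(n^2)\qquad\text{almost surely.}
\]
\end{definition}

The c\`adl\`ag property says that each bond is crossed finitely often in compact time intervals. Coordinates outside $B$ are frozen. For finite $B=(\ell,n)$, the $B$-solution is the ASIP$(q,k)$ on the sites $\ell,\dots,n-1$ with closed boundaries.

We use two standard properties of martingale problems \cite[Chapter 4]{EK}. Conditionally on the past at a stopping time, a $B$-solution continues as a $B$-solution. Also, $B$-solutions whose laws depend measurably on the initial state can be concatenated. The \emph{drift} of a functional is the density of its compensator. We apply drift bounds to non-negative functionals, and they pass to expectations by localization and Fatou's lemma.

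For couplings we use \emph{clocks}. These are independent unit-rate Poisson measures $\Pi^\pm_{i,z}$ on $(0,\infty)^2$, indexed by $i\in\Z$ and $z\in Q^\Z$, which are Poisson with respect to the underlying filtration. Coordinate $i$ \emph{obeys its clocks} if it jumps up at time $t$ exactly when $\Pi^+_{i,Z_i(t-)}$ has a point $(t,v)$ with mark $v\le u_i(t-)$, and jumps down according to the same rule with $\Pi^-$ and $d_i$.

An adapted c\`adl\`ag process which obeys its clocks on $B$ and is frozen elsewhere is a $B$-solution. Conversely, every $B$-solution has this form on an enlarged space. Indeed, give each jump a uniform mark below its rate, and fill the unused regions with independent Poisson points. The resulting point process has Lebesgue compensator, so it is Poisson \cite[Theorem II.4.8]{JS}.

\subsection{Self-duality in finite volume}

For $\xi\in\N^\Z$ with $|\xi|=\sum_i\xi_i<\infty$ define
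\begin{equation}\label{D}
D(Z,\xi)=\prod_{i\in\Z}Q^{-\theta i\xi_i}\prod_{j=0}^{\xi_i-1}\frac{Q^jZ_{i+1}-Z_i}{1-Q^{\theta+j}} .
\end{equation}
This vanishes unless $\xi\le\eta$, and
\begin{equation}\label{Dbound}
0\le D(Z,\xi)\le(1-Q^\theta)^{-|\xi|}\prod_i\big(Q^{-\theta i}Z_{i+1}\big)^{\xi_i}.
\end{equation}
If $Z_i=Q^{\eta_i+\eta_{i+1}+\cdots}$, then $q^{|\xi|}D$ is the second form of the duality function in \cite[Theorem 5.1]{CGRS}. That theorem, applied to two sites, states that
\begin{equation}\label{bond}
\big[\cL_iD(\cdot,\xi)\big](Z)=\big[\cL_iD(Z,\cdot)\big](\xi)\qquad\text{for every }i,
\end{equation}
where on the right $\cL_i$ acts on $\xi$ with the rates \eqref{rates}. Both sides are rational in $Q^\theta$, so the identity for integer $k$ implies it for all $k>0$. This is the only result of \cite{CGRS} that we use.

\section{Self-duality in infinite volume}\label{s:results}

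Let $\xi(t)$ be the ASIP$(q,k)$ on $\Z$ with finitely many particles, and let $\mathbf E_\xi$ denote its expectation. It is a Markov chain with bounded rates.

\begin{theorem}[Self-duality of the infinite ASIP$(q,k)$]\label{t:dual}
Let $\eta\in\N^\Z$ and $T\in(0,\infty]$. All regular solutions on $[0,T)$ from $\eta$ have the same law. Each of them satisfies, for all $t<T$ and all finite $\xi$,
\begin{equation}\label{duality}
\E\big[D(Z(t),\xi)\big]=\mathbf E_\xi\big[D(Z^\eta,\xi(t))\big]
\end{equation}
as an identity in $[0,\infty]$.
\end{theorem}

Let $T^*(\eta)$ be the supremum of those $T$ for which a regular solution on $[0,T)$ from $\eta$ exists, with $T^*(\eta)=0$ if there is none.

\begin{theorem}[Lifetime and maximal state space]\label{t:life}
There is a constant $C_*=C_*(q,k)<\infty$ such that for every $\eta\in\N^\Z$
\begin{equation}\label{life}
R(\eta)/p\le T^*(\eta)\le C_*R(\eta).
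\end{equation}
If $T>C_*R(\eta)$, then the currents of the finite $(\ell,n)$-solutions from $\eta$ satisfy, for every $i$,
\begin{equation}\label{explode}
\inf_{t\le T}J_i(t)\longrightarrow-\infty\quad\text{in probability, as }\ell\to-\infty,\ n\to\infty .
\end{equation}
Moreover, the following are equivalent:
\begin{itemize}
\item[a)] $q^{-2(\eta_0+\dots+\eta_{n-1})/n}=o(n)$, that is, $R(\eta)=\infty$;
\item[b)] there is a regular solution on $[0,\infty)$ from $\eta$;
\item[c)] the right-hand side of \eqref{duality} is finite for all $t$ and all finite $\xi$;
\item[d)] the finite $(\ell,n)$-solutions from $\eta$ converge in law in the Skorokhod space of $\cZ$-valued paths on $[0,\infty)$, as $\ell\to-\infty$ and $n\to\infty$.
\end{itemize}
The limit in d) is the solution in b). These solutions define a strong Markov process $\eta(t)$ on the set $\{R=\infty\}$.
\end{theorem}

\begin{theorem}[Transition at $k=1/2$]\label{t:half}
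\leavevmode
\begin{itemize}
\item[a)] If $k>1/2$, every solution on an interval $[0,T)$ is regular. The word ``regular'' can then be deleted from Theorems \ref{t:dual} and \ref{t:life}.
\item[b)] If $k\le1/2$, there is a solution on $[0,\infty)$ from every $\eta$ with $\sum_{i<0}\eta_i<\infty$, even when $R(\eta)=0$. From the empty configuration there is a solution with $\Pp(\eta_{-1}(1)=1)>0$. It differs from the constant solution and violates \eqref{duality}.
\end{itemize}
\end{theorem}

We add four comments.
\begin{itemize}
\item[i)] \emph{Good configurations.} Deleting the particles of $\eta$ outside $[-L,L]$ multiplies $D(Z^\eta,\xi)$ by the indicator that $\xi$ is supported in $[-L,L]$. By monotone convergence, c) therefore says that $\eta$ is good in the sense of \cite[Definition 6.1]{CGRS}. So a) characterizes the good configurations, and the limits used there are expectations of an actual process.
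\item[ii)] \emph{The critical profile.} Let $\eta_i=\lfloor\gamma\log i\rfloor$ for $i\ge1$, with arbitrary values for $i\le0$, and let $\gamma_c=1/(2\log(1/q))$. By \eqref{radius}, the lifetime is infinite for $\gamma<\gamma_c$, positive and finite for $\gamma=\gamma_c$, and zero for $\gamma>\gamma_c$.
\item[iii)] \emph{Random initial data.} By the ergodic theorem, a) holds almost surely under every translation invariant measure of finite density. For i.i.d.\ data, $T^*=\infty$ almost surely if $\E[\eta_0/\log(2+\eta_0)]<\infty$, and $T^*=0$ almost surely otherwise. Indeed, by the strong law and Feller's theorem \cite{Fe}, $\limsup(\eta_0+\dots+\eta_{n-1})/(n\log n)$ is $0$ or $\infty$ according as $\sum_n\Pp(\eta_0\ge n\log n)$ converges or diverges.
\item[iv)] \emph{What is not determined.} When $0<R(\eta)<\infty$ we identify $T^*$ only up to a constant factor. For $k\le1/2$ we do not know how far the growth condition $o(n^2)$ can be relaxed.
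\end{itemize}

\section{Infinite volume limit for short times}\label{s:short}

\subsection{The process on a left half-line}

If the system is closed on the right, all moving coordinates are bounded, so duality determines their law. For existence we must show that an arbitrarily large mass on the left cannot drive a coordinate to $0$.

\begin{proposition}[Half-line]\label{p:half}
Let $n\in\Z$. From every state in $\cZ$ there is a $(-\infty,n)$-solution on $[0,\infty)$. It is unique in law, and it is the limit in law of the $(\ell,n)$-solutions as $\ell\to-\infty$.
\end{proposition}

\begin{proof}
By scaling we may assume $Z_n=1$.

\emph{Uniqueness.} Consider configurations $\xi$ of $N$ particles on the sites $i<n$. By \eqref{Dbound} the functions $D(Z(t),\xi)$ are uniformly bounded. By \eqref{bond}, $\E D(Z(t),\xi)$ is then a bounded solution of the backward equation of a chain with bounded rates. Hence it is determined by $Z(0)$.

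The functions $D(\cdot,\xi)$ with $\xi$ supported in $[\ell,n)$ and $|\xi|\le N$ have distinct leading monomials $\prod_iZ_i^{\xi_i}$ in the lexicographic order $Z_\ell\succ Z_{\ell+1}\succ\cdots$. They therefore span the polynomials of degree at most $N$ in $Z_\ell,\dots,Z_{n-1}$. These variables lie in $[0,1]$, so the law of $Z(t)$ is determined. This holds for every initial state, so the law of the process is determined \cite[Theorem 4.4.2]{EK}.

\emph{Existence.} Fix $y<n$ and consider the finite $(\ell,n)$-solution, with $\ell<y$. Put
\[
\mu(\xi)=\prod_iQ^{\theta i\xi_i}\frac{(Q^\theta;Q)_{\xi_i}}{(Q;Q)_{\xi_i}},\qquad \omega_N=\frac{Q^{N(N-1)/2}}{(Q;Q)_N},
\]
and let $A_y$ be the set of configurations of $N$ particles on $[y,n)$. The $q$-binomial theorem \cite[Theorem 10.2.1]{AAR} gives
\[
\sum_{m\ge0}x^m\prod_{j=0}^{m-1}\frac{Q^jZ_{i+1}-Z_i}{1-Q^{j+1}}=\frac{(-xZ_{i+1};Q)_\infty}{(-xZ_i;Q)_\infty}.
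\]
The product over $i\in[y,n)$ telescopes. Comparing coefficients of $x^N$, we get
\[
\omega_N^{-1}\sum_{\xi\in A_y}\mu(\xi)D(Z,\xi)=g_N(Z_y),\qquad g_N(z):=\prod_{j=0}^{N-1}(1-Q^{-j}z).
\]
On $Q^\N$ we have $0\le g_N\le1$, and $g_N(Q^N)\ge(Q;Q)_\infty>0$. Apply the finite-volume duality and bound the dual transition probabilities by $1$:
\[
\E g_N(Z_y(t))\le\omega_N^{-1}\mu(A_y)\sum_{\xi\in A_\ell}D(Z(0),\xi)
\le\sup_{\xi\le\eta(0),\,|\xi|=N}\frac{\mu(A_y)}{\mu(\xi)} .
\]
The last step uses $g_N(Z_\ell(0))\le1$, and an empty supremum is $0$.

We have $\mu(A_y)\le(N+1)^{n-y}(1-Q)^{-N}Q^{\theta yN}$. Fix $M\in\N$ and let $H$ be the number of particles of $\eta(0)$ in $[y-M,n)$. If $\xi\le\eta(0)$ is supported on sites $i<n$, as it is here, then
\[
\mu(\xi)\ge(1-Q^\theta)^NQ^{\theta(y-M)N+\theta H(n-y+M)} .
\]
Taking $M$ large, we obtain $\Pp(Z_y(t)=Q^N)\le CQ^{2N}$, with $C$ independent of $N$, $t$ and $\ell$.

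From the level $Q^N$, the coordinate $Z_y$ jumps down at rate at most $\beta Q^{-N}$. Hence, if $Q^N\le Z_y(0)$,
\[
\Pp\Big(\inf_{t\le T}Z_y(t)<Q^N\Big)\le C\beta TQ^N\qquad\text{uniformly in }\ell .
\]
While $Z_y\ge Q^N$, the coordinates in $[y,n)$ take finitely many values and jump at bounded rates. So the $(\ell,n)$-solutions are tight. If $f$ is a finitely supported function of $Z_y,\dots,Z_{n-1}$, then $\sum_{i<n}\cL_if$ is bounded and continuous. Thus every limit point is a $(-\infty,n)$-solution, and uniqueness gives convergence.
\end{proof}

\subsection{Cutting a bond}

The following lemma takes the place of monotonicity. A disagreement between two copies reaches coordinate $y$ at a rate of order $Z_{y+1}/Z_y$, which may be very large. If we charge it a cost of order $Z_y$, the expected cost becomes linear in $Z$.

\begin{lemma}[Influence from the right]\label{l:cut}
Let $-\infty\le\ell<0\le m<n\le n'\le\infty$ with $n$ finite. Let $T>0$ and $r=2\kappa T$. Let $Z$ be an $(\ell,n')$-solution on $[0,T]$ with $\sup_{t\le T}\|Z(t)\|_{2r}<\infty$ a.s. Then $Z$ can be coupled with the $(\ell,n)$-solution $Z'$ from the same state so that, for all $\eps>0$,
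\[
\Pp\big(Z_i(t)\ne Z_i'(t)\text{ for some }i\le m,\ t\le T\big)
\le\Pp\Big(\inf_{t\le T}Z_m(t)<\eps\Big)+\frac{2\,m!}{\eps(\kappa T)^m}\sum_{y\ge n}\frac{r^y}{y!}Z_y(0).
\]
\end{lemma}

\begin{proof}
We construct $Z'$ together with a front $X_t$, starting from $X_0=n$. We keep $Z_i'=Z_i$ for $i<X_t$, and let the coordinates $X_t-1,\dots,n-1$ of $Z'$ obey the clocks of $Z$ with their own rates. When coordinate $X_t-1$ jumps in only one of the two copies, the front decreases by one. For $i<X_t-1$ the rates of the two copies agree, so $Z'$ obeys its clocks on all of $(\ell,n)$.

Let $\sigma$ be the time at which $X$ reaches $m$. Up to $\sigma\wedge T$ the construction involves finitely many coordinates of $Z'$, which lie between $\inf_{t\le T}Z_{m-1}(t)>0$ and $Z_n(0)$. It is therefore well defined. Afterwards we continue $Z'$ as an $(\ell,n)$-solution, using Proposition \ref{p:half} if $\ell=-\infty$. It remains to bound $\Pp(\sigma\le T)$.

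Put $S_y=Z_y+Z_y'$, $w_t(y)=(r-\kappa t)^y/y!$, and for $N\ge n$
\[
\Phi_t=\sum_{y=X_t}^Nw_t(y)S_y(t).
\]
Before $\sigma$ there are three contributions to the drift of $\Phi$.
\begin{itemize}
\item The weights contribute $-\kappa\sum_{y=X}^Nw_t(y-1)S_y$.
\item By \eqref{basic}, the jumps of the coordinates $y\ge X$ contribute at most $p\sum_{y=X+1}^{N+1}w_t(y-1)S_y$.
\item The front moves at rate at most $(\alpha+\beta)S_X/Z_{X-1}$, and its move adds at most $2w_t(X-1)Z_{X-1}/Q$. This contributes at most $\kappa\,w_t(X-1)S_X$.
\end{itemize}
So the drift is at most $p\,w_t(N)S_{N+1}$. Let $K\ge\|Z(0)\|_{2r}$ and $\zeta=\inf\{t:\|Z(t)\|_{2r}>K\}$. Before $\zeta$ this drift is at most $pK(N+1)2^{-N}/r$. On $\{\sigma\le T\}$ we have $\Phi_\sigma\ge(\kappa T)^mZ_m(\sigma)/m!$. Stop at $\sigma\wedge\zeta\wedge T$, and let $N\to\infty$ and then $K\to\infty$. This gives
\[
\frac{(\kappa T)^m}{m!}\,\E\big[Z_m(\sigma);\,\sigma\le T\big]\le2\sum_{y\ge n}\frac{r^y}{y!}Z_y(0),
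\]
and the lemma follows.
\end{proof}

\subsection{A priori bounds}

\begin{lemma}\label{l:apriori}
Let $Z$ be a $B$-solution with $B$ bounded above and $\|Z(0)\|_\rho<\infty$.
\begin{itemize}
\item[1)] Put $\kappa_N=\alpha(Q^{-N}-1)/N$ for $N\ge1$. Then $\|Z(t)\|_{\rho-pt}$ and $\|Z(t)\|^N_{\rho-\kappa_Nt}$ are supermartingales as long as the radii are positive.
\item[2)] Let $T\le\rho/(5\kappa)$ and $\gamma>0$. There are $m_0\in\N$ and $\eps>0$, not depending on $B$, such that $\Pp(\inf_{t\le T}Z_m(t)<\eps)\le\gamma$ for all $m\ge m_0$.
\end{itemize}
\end{lemma}

\begin{proof}
For a radius $r$ put $F=\|Z\|_r$ and $\pi_y=r^yZ_y/(y!F)$. Only finitely many terms of $F$ can jump, and
\begin{equation}\label{Fprime}
\sum_{y\ge0}\pi_y\frac{Z_{y+1}}{Z_y}=\frac{\partial_rF}F=\frac1r\sum_{y\ge0}y\pi_y .
\end{equation}

1) By \eqref{basic}, at fixed $r$ the drift of $F$ is at most $p\,\partial_rF$. By convexity, an up jump of $Z_y$ increases $F^N$ by at most $\pi_y(Q^{-N}-1)F^N$. So the drift of $F^N$ is at most $\kappa_N\partial_r(F^N)$. The shrinking radii compensate these terms.

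2) Take $r=2\kappa T$ and $G=\|Z\|_{2r}$. Since $2r+pT\le\rho$, item 1) gives $K>G(0)$ such that $G\le K$ on $[0,T]$ with probability at least $1-\gamma/2$. Stop the process when $G$ exceeds $K$, and put $\Psi=\log(eK/(QF))\ge1$.

A down jump of $Z_y$ increases $\Psi$ by at most $\pi_y/Q$. By Jensen's inequality, $2^{\sum_yy\pi_y}\le G/F\le e^\Psi$. By \eqref{basic} and \eqref{Fprime}, the drift of $\Psi$ is therefore at most $C\Psi$, with $C=\beta/(Qr\log2)$. The maximal inequality for $e^{-Ct}\Psi$ gives $\delta>0$ such that, with probability at least $1-\gamma$, both $G\le K$ and $F\ge\delta$ on $[0,T]$. Since $F\le e^rZ_m+2^{-m}G$, on this event $Z_m\ge\delta e^{-r}/2$ as soon as $2^{-m}K\le\delta/2$.
\end{proof}

\subsection{Existence, uniqueness and duality for short times}

\begin{proposition}[Short times]\label{p:short}
Let $\|Z(0)\|_\rho<\infty$ and $0<T\le\rho/(5\kappa)$.
\begin{itemize}
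\item[1)] There is exactly one law of a solution on $[0,T]$ with $\sup_{t\le T}\|Z(t)\|_{4\kappa T}<\infty$ a.s. This solution is regular, it is the limit in law of the finite $(\ell,n)$-solutions, and $\E\|Z(T)\|_{\rho-pT}\le\|Z(0)\|_\rho$.
\item[2)] For each $N\ge1$ there is $c_N=c_N(q,k)\in(0,1/(5\kappa)]$ such that, if $T\le c_N\rho$ and $|\xi|=N$,
\[
\E D(Z(T),\xi)=\mathbf E_\xi D(Z(0),\xi(T))<\infty .
\]
\end{itemize}
\end{proposition}

\begin{proof}
1) Fix $m$. Lemmas \ref{l:cut} and \ref{l:apriori} show that the total variation distance between the laws of $(Z_i)_{i\le m}$ on $[0,T]$ under the $(\ell,n)$- and $(\ell,n')$-solutions tends to $0$ as $n\to\infty$. (Apply Lemma \ref{l:cut} at the level $m\vee m_0$.) The convergence is uniform in $-\infty\le\ell<0$ and in finite $n'\ge n$.

For $\ell=-\infty$ these laws therefore converge in total variation. The limits are consistent in $m$ and define a c\`adl\`ag process $Z$. The martingale associated with a local function is bounded once we stop it when the finitely many coordinates involved leave a finite set. So the martingale property passes to the limit, and $Z$ is a solution. By the uniformity in $\ell$ and Proposition \ref{p:half}, it is also the limit of the finite systems. In particular its law is measurable in $Z(0)$.

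The expectation bound and the maximal inequality for $\|Z(t)\|_{\rho-pt}$ pass to the limit through partial sums, and $\rho-pT\ge4\kappa T$. Since $\inf_{t\le T}Z_0(t)>0$, a bound on $\sup_{t\le T}\|Z(t)\|_r$ for any $r>0$ implies that $[0,n]$ holds $O(n\log n)$ particles. Thus $Z$ is regular.

For any solution with the stated bound, Lemma \ref{l:cut} with $\ell=-\infty$ and $n'=\infty$ identifies the law of $(Z_i)_{i\le m}$ as the limit of the half-line laws: let $n\to\infty$ and then $\eps\to0$. This proves uniqueness.

2) We pass to the limit in the finite-volume duality. Let $\xi$ be supported in $(-\infty,x_0)$, with $x_0\ge0$. By \eqref{Dbound}, $D(Z,\xi)\le CZ_{x_0}^N$. If $\kappa_{N+1}T<\rho$, Lemma \ref{l:apriori} bounds $\E Z_{x_0}(T)^{N+1}$ uniformly in the volume. So the left-hand sides converge, by uniform integrability.

The total jump rate of $N$ particles is bounded by a constant $\Gamma_N$. Realize the dual chains in all volumes with one Poisson process of rate $\Gamma_N$, allowing idle steps, so that they coincide with $\xi(\cdot)$ on $[0,T]$ once the volume is large enough. We have $Z_{x_0+j}(0)\le C\,j!\,(2/\rho)^j$ for $j\ge0$, and $j_1!\cdots j_N!\le(j_1+\dots+j_N)!$. Hence \eqref{Dbound} gives
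\[
D(Z(0),\xi')\le C\,M!\,(2Q^{-\theta}/\rho)^M
\]
for every $\xi'$ reachable from $\xi$ in $M$ steps. This bound is integrable for the Poisson law of mean $\Gamma_NT$ if $2Q^{-\theta}\Gamma_NT<\rho$. Dominated convergence completes the proof.
\end{proof}

\section{A Harnack inequality for the current}\label{s:harnack}

The linear equation in \eqref{basic} suggests that the mean of $Z_0(t)$ is large when $\|Z(0)\|_{pt}$ is large. A large mean could come from rare events, so we need a bound on a negative moment.

\begin{proposition}[Harnack inequality]\label{p:harnack}
Consider one of the following classes of processes on $[0,h]$:
\begin{itemize}
\item[1)] all solutions, when $k>1/2$;
\item[2)] regular solutions;
\item[3)] finite $(\ell,n)$-solutions with $\ell<0<n$ and $Z_y(0)=Z_n(0)$ for all $y\ge n$.
\end{itemize}
There are $s,c>0$ depending only on $q,k$, and $y_0\in\N$, $C<\infty$ depending only on $q,k,h$, such that throughout the class
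\begin{equation}\label{harnack}
\E\Big[\Big(\sup_{t\le h}Z_{y_0}(t)\Big)^{-s}\Big]\le C\,\|Z(0)\|_{ch}^{-s},
\end{equation}
with the convention $\infty^{-s}=0$.
\end{proposition}

\subsection{The case $k>1/2$}

\begin{proof}[Proof of Proposition \ref{p:harnack} for class 1)]
Fix $0<s<\theta-1$. By \eqref{rates}, $d_y\le Q^{\theta-1}u_y+\beta$ and $u_y\ge\alpha(1-Q^\theta)(Z_{y+1}/Z_y-1)$. Since $Q^{\theta-1-s}<1$, there are $c,C>0$ such that
\[
(Q^s-1)u_y+(Q^{-s}-1)d_y=(1-Q^s)(Q^{-s}d_y-u_y)\le C-sc\,\frac{Z_{y+1}}{Z_y}.
\]
Let $w_t(y)=(c(h-t))^y/y!$, $F=\sum_{y=0}^Nw_t(y)Z_y$ and $\pi_y=w_t(y)Z_y/F$. By convexity, $(1+\pi(x-1))^{-s}-1\le\pi(x^{-s}-1)$ for $\pi\in[0,1]$ and $x>0$. So the jumps contribute at most
\[
F^{-s}\Big(C-\frac{sc}F\sum_{y=0}^Nw_t(y)Z_{y+1}\Big)
\]
to the drift of $F^{-s}$. The weights contribute $scF^{-s-1}\sum_{y=0}^{N-1}w_t(y)Z_{y+1}$. Thus $e^{-Ct}F^{-s}$ is a supermartingale. At time $h$ we have $F=Z_0(h)$. Letting $N\to\infty$ gives \eqref{harnack} with $y_0=0$.
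\end{proof}

\subsection{Local growth at high density}

For $k\le1/2$ the preceding computation fails, because at high density down jumps are asymptotically at least as frequent as up jumps. We use instead that at high density a coordinate hardly feels its left neighbor. From here on $k>0$ is arbitrary and
\[
s=\tfrac14\min(\theta,1).
\]

\begin{lemma}[Local growth]\label{l:local}
There are constants $\tau\ge2$, $K>2$, $\delta\in(0,1)$, $L\in\N$ and $\lambda_0\ge1$, depending only on $q,k$, with the following property. Let $\lambda\ge\lambda_0$, and let $Z$ be a $B$-solution on $[0,\tau/\lambda]$ with $y-2,y-1\in B$. Put
\[
a_j(t)=\frac{Z_{y+j}(t/\lambda)}{\lambda^jZ_y(0)},\qquad a^*=\max_{-3\le j\le L+1}a_j,\qquad
\sigma=\tau\wedge\inf\{t:a^*(t)\notin(\delta,K)\}.
\]
If $a^*(0)\le2$, then $\E[a^*(\sigma)^{-s}]\le1/4$.
\end{lemma}

\begin{proof}
We may assume $y=0$ and $Z_0(0)=1$. In this proof $C$ depends only on $q,k$, and $C_\tau$ may also depend on $\tau$. For $j\in B$, the rescaled coordinate $a_j$ jumps up and down at the respective rates
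\begin{equation}\label{arates}
\alpha(1-Q^\theta x_j)\Big(\frac{a_{j+1}}{a_j}-\frac1\lambda\Big),\qquad
\beta(1-x_j)\Big(\frac{a_{j+1}}{a_j}-\frac{Q^\theta}\lambda\Big),\qquad\text{where }x_j=\frac{a_{j-1}}{\lambda a_j}.
\end{equation}

\emph{Step 1: a birth and death chain.} Let $\varphi>0$. Let $Y$ be the chain on $\{\varphi,\varphi/Q,\varphi/Q^2,\dots\}$ which jumps up at rate $\alpha/Y$, and down at rate $\beta/Y$ when $Y>\varphi$. We claim that, uniformly in $\varphi$ and $Y(0)$,
\begin{equation}\label{chain}
\E Y(t)^{-s}\le Ct^{-s}.
\end{equation}
The drift of $Y$ is at least $p$, so the hitting time of $[v,\infty)$ has mean at most $v/(Qp)$. The weights $z^\theta$ are reversible. Hence from any $z\ge v$, the probability of being in $(0,x]$ at any given time is at most $\sum_{z'\le x}(z'/z)^\theta\le C(x/v)^\theta$. Therefore
\[
\Pp(Y(t)\le x)\le Cv/t+C(x/v)^\theta .
\]
With $v=\sqrt{xt}$ this is at most $C(x/t)^{2s}$ for $x\le t$, which gives \eqref{chain}.

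\emph{Step 2: a triangular system.} Let $0<\eps\le Q$, and let $\varphi_j\in[\eps,\eps/Q)$ be a point of the lattice $\lambda^{-j}Q^\Z$ on which $a_j$ lives. We define processes $b_{-2},\dots,b_{L+1}$ with $b_j(0)=a_j(0)\vee\varphi_j$. Thus $b_j(0)\le2$ and $b_0(0)=1$. Call $j$ \emph{active} if $-2\le j\le L$ and $j\in B$. For active $j$, let $b_j$ obey the rescaled clocks of coordinate $j$, with up and down rates
\[
\alpha\,b_{j+1}/b_j,\qquad\beta\,(b_{j+1}/b_j)\,\one_{\{b_j>\varphi_j\}} .
\]
The other $b_j$ are frozen. This defines the system from right to left, and $b_{j+1}$ is independent of the clocks of coordinate $j$. The drift of $b_j^2$ is at most $Cb_jb_{j+1}$, so Gronwall's lemma gives
\begin{equation}\label{second}
\max_j\E b_j(t)^2\le4e^{Ct}.
\end{equation}

Given $b_{j+1}$, an active $b_j$ is the chain of Step 1 run with the time change $\int_0^tb_{j+1}$. Hence
\begin{equation}\label{timechange}
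\E b_j(t)^{-s}\le C\,\E\Big(\int_0^tb_{j+1}\Big)^{-s},\qquad j=-1,-2.
\end{equation}
By \eqref{second}, the first jump time $\zeta$ of $b_0$ satisfies $\Pp(\zeta\le t)\le Ct$ for $t\le1$. Since $\int_0^1b_0\ge\zeta\wedge1$, \eqref{timechange} gives $\E b_{-1}(t)^{-s}\le C$ for all $t\ge1$. By Jensen's inequality, $\E(\int_1^\tau b_{-1})^{-s}\le C(\tau-1)^{-s}$. A second use of \eqref{timechange} yields
\begin{equation}\label{gain}
\E b_{-2}(\tau)^{-s}\le C\tau^{-s}.
\end{equation}

For active $j$, the drift of $b_j^{1-s}$ equals
\[
\beta(1-Q^{1-s})\,b_{j+1}b_j^{-s}\,\big(Q^{s-\theta}-\one_{\{b_j>\varphi_j\}}\big).
\]
It is non-negative because $s\le\theta$. Keeping only the times at which $b_j=\varphi_j$ and using \eqref{second}, we get
\begin{equation}\label{floor}
\E\int_0^\tau b_{j+1}\one_{\{b_j=\varphi_j\}}\,dt\le C_\tau\eps^s .
\end{equation}

\emph{Step 3: comparison.} We claim that before $\sigma$, for active $j$, the drift of $|a_j-b_j|$ is at most
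\begin{equation}\label{compare}
C|a_{j+1}-b_{j+1}|+C\,b_{j+1}\one_{\{b_j=\varphi_j\}}+\frac{CK^2}{\lambda\eps}.
\end{equation}
If $a_j\ne b_j$, the two use different clocks and do not jump together. A single step on their common lattice cannot reverse their order. So the drift of $|a_j-b_j|$ is, up to sign, the difference of their drifts. These are $pa_{j+1}+O(K/\lambda)$ by \eqref{basic}, and $pb_{j+1}+\beta(1-Q)b_{j+1}\one_{\{b_j=\varphi_j\}}$.

If $a_j=b_j$, the drift is at most $Ca_j$ times the sum of the absolute differences of the rates. Here $a_j\ge\eps$, so $x_j\le K/(\lambda\eps)$, and \eqref{compare} follows from \eqref{arates}.

Put $\Delta_j(t)=\E|a_j-b_j|(t\wedge\sigma)$. Then $\Delta_j(0)\le\eps/Q$ and $\Delta_{L+1}\le CK$. By \eqref{floor} and \eqref{compare},
\[
\Delta_j(t)\le C_\tau\Big(\eps^s+\frac{K^2}{\lambda\eps}\Big)+C\int_0^t\Delta_{j+1},\qquad-2\le j\le L,\quad t\le\tau .
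\]
Iterating in $j$, we obtain
\begin{equation}\label{Delta}
\Delta_{-2}(\tau)\le C_\tau\Big(\eps^s+\frac{K^2}{\lambda\eps}\Big)+CK\frac{(C\tau)^{L+3}}{(L+3)!}.
\end{equation}

\emph{Step 4: exit through $\delta$.} Assume $2^{-L}K\le\delta$ and put $F=\delta+\sum_{j=0}^L2^{-j}a_j$, so that $F(0)\ge1$. Before $\sigma$, the drift of $1/F$ is at most
\[
\frac\beta{QF^2}\sum_{j=0}^L2^{-j}a_{j+1}\le\frac{2\beta}{QF}.
\]
Hence $\E[1/F(\sigma)]\le C_\tau$. If $a^*(\sigma)\le\delta$, then $F(\sigma)\le3\delta$ and $a^*(\sigma)\ge Q\delta$. Consequently
\begin{equation}\label{low}
\E\big[a^*(\sigma)^{-s};\,a^*(\sigma)\le\delta\big]\le C_\tau\delta^{1-s}.
\end{equation}

\emph{Step 5: choice of the constants.} If $a^*(\sigma)\in(\delta,K)$, then $\sigma=\tau$ and $a^*(\sigma)\ge a_{-2}(\tau)\vee\delta$. The function $x\mapsto(x\vee\delta)^{-s}$ has Lipschitz constant at most $\delta^{-1-s}$. With \eqref{gain} and \eqref{low}, this gives
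\[
\E[a^*(\sigma)^{-s}]\le K^{-s}+C\tau^{-s}+C_\tau\delta^{1-s}+\delta^{-1-s}\Delta_{-2}(\tau).
\]
Choose $K$, $\tau$, $\delta$, $L$, $\eps$ and $\lambda_0$ in this order. By \eqref{Delta}, each of the four terms can be made smaller than $1/16$.
\end{proof}

\subsection{From local to global growth}

\begin{proof}[Proof of Proposition \ref{p:harnack} for classes 2) and 3)]
Take the constants of Lemma \ref{l:local} and put $c_0=1/(4\tau)$. For small $\eps>0$ and $t<h$ define
\[
w_t(y)=\frac{(c_0(h-t))^y}{y!}\,e^{-\eps y^2},\qquad V(t)=\max_{y\ge0}w_t(y)Z_y(t).
\]
In both classes $\sup_{t\le h}\log Z_y(t)=o(y^2)$ almost surely. So the maximum is attained and $V$ is a.s.\ bounded on $[0,h)$. Call the smallest maximizer the \emph{leader}.

Suppose that at a stopping time $t<h$ the leader is $y\ge y_0$. Put
\[
\lambda=\frac{w_t(y)}{w_t(y+1)}\ge\frac{y+1}{c_0(h-t)},\qquad\text{so that}\qquad
\frac{\lambda^jw_t(y+j)}{w_t(y)}=\frac{(y+1)^j\,y!}{(y+j)!}\,e^{-\eps j(j-1)}.
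\]
Choose $y_0\ge\max(L+3,\lambda_0c_0h)$, independent of $\eps$, so that for all small $\eps$ the last ratio lies in $[1/2,2]$ whenever $y\ge y_0$ and $-3\le j\le L+1$. Then $\lambda\ge\lambda_0$, and the maximality of $y$ gives $a^*(0)\le2$ for the process restarted at $t$. In class 3), the inequality $w_t(y)<w_t(y-1)$ forces $Z_y>Z_{y-1}$. Thus $y\le n$, and $y-2,y-1\in B$.

So Lemma \ref{l:local} applies. Put $t'=t+\sigma/\lambda$. Then $t'-t\le(h-t)/(4y)$. In particular $t'<h$, and for $-3\le j\le L+1$,
\[
w_{t'}(y+j)\ge\Big(1-\frac1{4y}\Big)^{2y}w_t(y+j)\ge\frac14\lambda^{-j}w_t(y).
\]
Hence $V(t')\ge V(t)a^*(\sigma)/4$. Since $4^s\le2$,
\begin{equation}\label{contract}
\E\big[V(t')^{-s}\mid\mathcal F_t\big]\le\tfrac12V(t)^{-s}.
\end{equation}

Starting from $t_0=0$, repeat this step to obtain $t_1,t_2,\dots$. Stop at the first index $\nu$ for which the leader at time $t_\nu$ is smaller than $y_0$. By \eqref{contract}, $\sum_{j\le\nu}V(t_j)^{-s}$ has finite mean. Since $V$ is bounded, $\nu<\infty$ a.s. Optional stopping gives $\E V(t_\nu)^{-s}\le V(0)^{-s}$. Also $V(t_\nu)\le e^{c_0h}Z_{y_0}(t_\nu)$, because $Z$ is non-decreasing in space. Therefore
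\[
\E\Big[\Big(\sup_{t\le h}Z_{y_0}(t)\Big)^{-s}\Big]\le e^{sc_0h}\,V(0)^{-s}.
\]
As $\eps\downarrow0$, $V(0)$ increases to $\sup_y(c_0h)^yZ_y(0)/y!\ge\frac12\|Z(0)\|_{c_0h/2}$. This proves \eqref{harnack} with $c=c_0/2$.
\end{proof}

\begin{corollary}[Automatic growth bound]\label{c:tame}
Let $Z$ be a solution on $[0,T)$, and assume that $Z$ is regular or that $k>1/2$. If $T'\ge0$, $h>0$ and $T'+h<T$, then $\sup_{t\le T'}\|Z(t)\|_{ch}<\infty$ almost surely.
\end{corollary}

\begin{proof}
Let $\zeta_N$ be the first time at which $\sum_{y=0}^N(ch)^yZ_y/y!>K$. Apply \eqref{harnack} conditionally at $\zeta_N$ and use Markov's inequality:
\[
\Pp\Big(\zeta_N\le T',\ \sup_{t\le T'+h}Z_{y_0}(t)\le K'\Big)\le C(K'/K)^s .
\]
Let $N$, $K$ and $K'$ tend to infinity in this order. The supremum of $Z_{y_0}$ is finite because the paths are c\`adl\`ag.
\end{proof}

\section{Particles coming from infinity}\label{s:exotic}

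Here we prove Theorem \ref{t:half} b). The mechanism is the following. When $Z_{n+1}$ is very large, $Z_n$ performs a very fast walk, and for $k\le1/2$ this walk is recurrent. By lowering $Z_{n+1}$ at the right moment, one can stop $Z_n$ at any desired value. In turn $Z_{n+1}$ can be steered by $Z_{n+2}$, and so on. In the limit every coordinate follows the correct rates.

Fix $k\le1/2$, a configuration $\eta$ with $\sum_{i<0}\eta_i<\infty$, and a family of clocks.

\begin{definition}[Controlled system]
For $n\ge1$, an \emph{$n$-system} is a c\`adl\`ag process $(Z_i)_{i\le n}$, with values in $Q^\Z$ and non-decreasing in $i$, such that:
\begin{itemize}
\item it is adapted to the clocks of the coordinates $i<n$;
\item it makes finitely many jumps in total in bounded time intervals;
\item each $Z_i$ with $i<n$ starts from $Z_i^\eta$ and obeys its clocks.
\end{itemize}
No equation or initial value is imposed on $W=Z_n$, which we call the \emph{control}.
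\end{definition}

A constant control $W\ge1$ defines a $1$-system, since only finitely many particles are involved.

\begin{lemma}[Moving the control]\label{l:control}
For every $n$-system $Z$ and all $T,\gamma>0$, there is an $(n+1)$-system $\widetilde Z$ such that
\[
\Pp\big(\widetilde Z_i(t)=Z_i(t)\text{ for all }i<n,\ t\le T\big)\ge1-\gamma .
\]
\end{lemma}

\begin{proof}
Let $M$ be a large power of $1/Q$. The new coordinate $U=\widetilde Z_n$ starts from $Z_n^\eta$ and obeys its clocks, with left neighbor $Z_{n-1}$ and right neighbor
\[
\widetilde W(t)=\begin{cases}U(t)&\text{if }U(t)=W(t),\\ M\,U(t)&\text{if }U(t)\ne W(t).\end{cases}
\]
Its jump rate is at most $(\alpha+\beta)M$. Let $S$ be the first time at which a clock point of coordinate $n-1$ has a different effect with right neighbor $U(t-)$ than with right neighbor $W(t-)$. Before $S$ we put $\widetilde Z_i=Z_i$ for $i<n$. Then all coordinates $i\le n$ of $\widetilde Z$ obey their clocks before $S$, so they stay ordered. From time $S$ on, we freeze $\widetilde W$ at $\widetilde W(S-)$ and let the resulting finite particle system obey its clocks. This defines an $(n+1)$-system. We show that $\Pp(S\le T)\le\gamma$ for large $M$.

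While $U=W$, the up rate of $U$ is zero and its down rate is at most $\beta$. Let $\cT$ consist of $0$, the jump times of $W$, and the times $t$ at which $\Pi^-_{n,W(t-)}$ has a point with mark at most $\beta$. A period with $U\ne W$ can begin only at a time in $\cT$. This set is locally finite and does not depend on $M$. Enumerate it by stopping times $0=t_0<t_1<\cdots$.

At each $t_j$ start a \emph{trial}, defined as follows. Its initial value is $Z_n^\eta$ if $j=0$. For $j\ge1$ it is the value that $U(t_j)$ would have if $U(t_j-)=W(t_j-)$. This value is at least $Z_{n-1}(t_j)$ and does not depend on $M$. The trial obeys the clocks of coordinate $n$, with left neighbor frozen at $Z_{n-1}(t_j)$ and right neighbor equal to $M$ times its own value. It ends when it hits $W(t_j)$.

Write the value of a trial as $Z_{n-1}(t_j)Q^{-a}$, with $a\in\N$. In time units of $1/M$, the birth and death rates of $a$ converge as $M\to\infty$ to
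\[
\alpha(1-Q^{\theta+a})\qquad\text{and}\qquad\beta(1-Q^a).
\]
Since $\theta\le1$, we have $\alpha(1-Q^{\theta+a})\le\beta(1-Q^{a+1})$. So the limiting chain has a non-increasing reversible measure and bounded rates. Its conductances are bounded, and hence it is recurrent. It follows that, as $M\to\infty$, the duration of each trial tends to $0$ in probability and its maximum is tight.

We now make three choices, each failing with probability at most $\gamma/3$.
\begin{itemize}
\item Choose $H$ so that, for all large $M$, the trials started in $[0,T]$ and the control $W$ on $[0,T+1]$ stay below $H$.
\item Let $\cT'$ be the set of times $t\le T+1$ at which $\Pi^\pm_{n-1,Z_{n-1}(t-)}$ has a point with mark at most $(\alpha+\beta)H/Z_{n-1}(t-)$. It is finite and does not depend on $M$. Choose $\delta\in(0,1)$ so that no interval $(t_j,t_j+\delta]$ with $t_j\le T$ meets $\cT\cup\cT'$.
\item Choose $M$ so large that all trials started in $[0,T]$ last less than $\delta$.
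\end{itemize}
Suppose all three succeed. By \eqref{basic}, a clock point of coordinate $n-1$ at a time outside $\cT'$ has no effect when the right neighbor is at most $H$. In particular $Z_{n-1}$ and $W$ are constant during each trial. By induction on $j$, up to time $S\wedge T$ the process $U$ follows the trials and equals $W$ between them. So $U\le H$, and $U(t-)=W(t-)$ at the times $t\in\cT'$. Therefore $S>T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:half} b)]
Start from the $1$-system $Z^{(1)}$ with $W\equiv1/Q$, and fix $\gamma>0$. Obtain $Z^{(n+1)}$ from $Z^{(n)}$ by Lemma \ref{l:control}, with horizon $n$ and error $\gamma2^{-n}$. By the Borel--Cantelli lemma, almost surely, for each $i$ and $T$ the path of $Z_i^{(n)}$ on $[0,T]$ does not depend on $n$ once $n$ is large. The limit $Z$ is adapted and c\`adl\`ag, and it starts from $Z^\eta$. Each coordinate obeys its clocks, because this property involves only three consecutive coordinates. So $Z$ is a solution on $[0,\infty)$.

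With probability at least $1-\gamma$, $Z_i=Z_i^{(1)}$ on $[0,1]$ for all $i\le0$. If $\eta$ is empty, $Z^{(1)}$ describes a single particle started at site $0$. At time $1$ it is at site $-1$ with some probability $\gamma_0>0$. Taking $\gamma<\gamma_0$ gives $\Pp(\eta_{-1}(1)=1)>0$. For one dual particle at $-1$, the left-hand side of \eqref{duality} is then positive at $t=1$, whereas the right-hand side is zero.
\end{proof}

\section{Proof of the self-duality and of the lifetime bounds}\label{s:final}

\begin{proof}[Proof of Theorem \ref{t:dual}]
Fix $0<t<T$ and $N\ge1$. By Corollary \ref{c:tame} there is a deterministic $\rho>0$ such that every regular solution on $[0,T)$ satisfies $\sup_{t'\le t}\|Z(t')\|_\rho<\infty$ a.s. Divide $[0,t]$ into steps of equal length $h\le c_N\rho$.

Conditionally on the past at time $jh$, the process on $[jh,(j+1)h]$ is the unique solution of Proposition \ref{p:short} started from $Z(jh)$. By induction on $j$, the law on $[0,t]$ is unique.

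Let $P_h$ be the transition kernel of $N$ dual particles. Item 2) of the same proposition gives
\[
\E\big[D(Z((j+1)h),\xi)\mid\mathcal F_{jh}\big]=\sum_{\xi'}P_h(\xi,\xi')\,D(Z(jh),\xi').
\]
All terms are non-negative. So we may take expectations and compose these identities by Tonelli's theorem, whether or not the expectations are finite. The Chapman--Kolmogorov equation gives \eqref{duality}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:half} a)]
By Corollary \ref{c:tame}, on each compact time interval $\|Z(t)\|_r$ is a.s.\ bounded for some $r>0$. As in the proof of Proposition \ref{p:short}, $[0,n]$ then holds $O(n\log n)$ particles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:life}]
\emph{Lower bound.} Let $0<\rho_0<R(\eta)$, and put $T_j=\rho_j/(5\kappa)$ and $\rho_{j+1}=\rho_j-pT_j$. Proposition \ref{p:short} carries a state with $\|Z\|_{\rho_j}<\infty$, in time $T_j$, to a state with $\|Z\|_{\rho_{j+1}}<\infty$. Concatenation gives a regular solution on an interval of length $\sum_jT_j=\rho_0/p$.

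\emph{Upper bound.} Let $c$ be the constant of Proposition \ref{p:harnack} for classes 2) and 3), and put $C_*=1/c$. If there is a regular solution on $[0,T)$, Corollary \ref{c:tame} with $T'=0$ gives $\|Z^\eta\|_{ch}<\infty$ for all $h<T$. Hence $T\le C_*R(\eta)$.

\emph{Explosion.} If $T>C_*R(\eta)$, then $\|Z^\eta\|_{cT}=\infty$. The moving coordinates of the $(\ell,n)$-solution are unchanged if we replace $Z_y^\eta$ by $Z^\eta_{y\wedge n}$. The norm $\|\cdot\|_{cT}$ of this truncated state tends to infinity with $n$. By \eqref{harnack}, $\sup_{t\le T}Z_{y_0}(t)\to\infty$ in probability. This is \eqref{explode} for $i=y_0$. Translation invariance of $R$ gives it for every $i$.

\emph{The equivalences.} Assume a). Proposition \ref{p:short} applies for all $T$, with $\rho$ arbitrarily large. By Theorem \ref{t:dual} the resulting laws are consistent in $T$. This gives b), c) and d). It also gives $\sup_{t\le T}\|Z(t)\|_{4\kappa T}<\infty$ for all $T$, so almost surely $R(\eta(t))=\infty$ at all times. Conditioning at a stopping time and using uniqueness yields the strong Markov property of $Z$. It passes to $\eta(t)$, because the rates do not change when $Z$ is multiplied by a power of $Q$.

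Conversely, b) implies a) by \eqref{life}, and d) implies a) by \eqref{explode}. Finally assume c). A single dual particle jumps right at rate $pQ^\theta$ and left at rate $p$. Start it at $0$ and keep only the paths without left jumps. Then the right-hand side of \eqref{duality} is at least
\[
e^{-2pt}\sum_{x\ge0}\frac{(pt)^x}{x!}\,(Z^\eta_{x+1}-Z^\eta_x).
\]
Since $\sum_{y>x}r^y/y!\le e^rr^x/x!$, finiteness of this sum implies $\|Z^\eta\|_{pt}<\infty$. As $t$ is arbitrary, $R(\eta)=\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAJ} E. Andjel, I. Armend\'ariz, M. Jara, Zero-range processes with rapidly growing rates. \emph{Electron. J. Probab.} 26 (2021); arXiv:2004.12410.

\bibitem{AAR} G. E. Andrews, R. Askey, R. Roy, \emph{Special Functions}. Cambridge University Press, 1999.

\bibitem{BRSS} M. Bal\'azs, F. Rassoul-Agha, T. Sepp\"al\"ainen, S. Sethuraman, Existence of the zero range process and a deposition model with superlinear growth rates. \emph{Ann. Probab.} 35 (2007), 1201--1249.

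\bibitem{CFG} G. Carinci, C. Franceschini, W. Groenevelt, $q$-Orthogonal dualities for asymmetric particle systems. \emph{Electron. J. Probab.} 26 (2021); arXiv:2003.07837.

\bibitem{CGRS} G. Carinci, C. Giardin\`a, F. Redig, T. Sasamoto, Asymmetric stochastic transport models with $\mathcal U_q(\mathfrak{su}(1,1))$ symmetry. \emph{J. Stat. Phys.} 163 (2016), 239--279; arXiv:1507.01478.

\bibitem{EK} S. N. Ethier, T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{Fe} W. Feller, A limit theorem for random variables with infinite moments. \emph{Amer. J. Math.} 68 (1946), 257--262.

\bibitem{Ga} S. Gabriel, Equilibrium fluctuations of the weakly asymmetric inclusion process. arXiv:2608.29957.

\bibitem{Gar} J. G\"artner, Convergence towards Burgers' equation and propagation of chaos for weakly asymmetric exclusion processes. \emph{Stochastic Process. Appl.} 27 (1988), 233--260.

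\bibitem{GR} C. Giardin\`a, F. Redig, \emph{Duality for Markov Processes: a Lie Algebraic Approach}. Springer.

\bibitem{GG} L. Gray, D. Griffeath, On the uniqueness of certain interacting particle systems. \emph{Z. Wahrsch. Verw. Gebiete} 35 (1976), 75--86.

\bibitem{JS} J. Jacod, A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.

\bibitem{Ov} L. V. Ovsyannikov, A singular operator in a scale of Banach spaces. \emph{Dokl. Akad. Nauk SSSR} 163 (1965), 819--822.

\bibitem{RW} F. Redig, C. Wagenaar, Hydrodynamic limits of the asymmetric Brownian energy process and its dynamic generalization. arXiv:2611.06361.

\bibitem{Wa} C. Wagenaar, Dynamic generalizations of the Asymmetric Inclusion Process, Asymmetric Brownian Energy Process and their dualities. arXiv:2502.12709.

\bibitem{Wi} D. V. Widder, Positive temperatures on an infinite rod. \emph{Trans. Amer. Math. Soc.} 55 (1944), 85--95.

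\end{thebibliography}
\end{document}
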